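\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gap}{\operatorname{gap}}

\title{Weighted hitting sets vs. small $\varepsilon$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a set system has $\varepsilon$-nets of size $O(1/\varepsilon)$ for all measures, then linear programming determines the size of its smallest hitting set up to a constant factor. When the points have costs, the corresponding theorems of Varadarajan and of Chan, Grant, K\"onemann and Sharpe use a stronger hypothesis. This leaves the question whether small nets alone suffice in the weighted setting.

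We show that they do not, by almost the largest possible margin. For every $\delta>0$ we construct set systems on $n$ points all of whose subsystems have $\varepsilon$-nets of size $O_\delta(1/\varepsilon)$, and whose weighted integrality gap is at least $(\log n)^{1-\delta}$. The greedy algorithm gives the upper bound $O(\log n)$ for every system with linear-size nets.

We also show that the failure is not specific to linear programming. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, weighted hitting set has no constant-factor approximation on systems with linear-size nets.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{hitting set problem}, or dually the set cover problem, is one of the basic problems of combinatorial optimization. A \emph{set system} $\cS=(X,\cR)$ consists of a finite set $X$ of \emph{points} and a family $\cR$ of subsets of $X$, called \emph{ranges}. Given costs $w:X\to(0,\infty)$, we write $\tau_w(\cS)$ for the least cost of a set of points that meets all non-empty ranges. A lower bound on $\tau_w(\cS)$ is the optimal value $\tau_w^*(\cS)$ of the linear program
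\begin{align*}
\tag{P}
\min~ & \sum_{v\in X}w(v)x(v)\\
\text{s.t.}~ & \sum_{v\in R}x(v)\ge 1\quad(\emptyset\ne R\in\cR),\\
& x(v)\ge 0\quad(v\in X).
\end{align*}
The \emph{weighted integrality gap} of a system with at least one non-empty range is
$$\gap(\cS):=\sup_{w}\frac{\tau_w(\cS)}{\tau_w^*(\cS)}.$$

For unit costs, rounding (P) is a matter of finding small $\varepsilon$-nets. An \emph{$\varepsilon$-net} for a probability measure $\mu$ on $X$ is a subset of the support of $\mu$ that meets every range of measure at least $\varepsilon$; the notion is due to Haussler and Welzl~\cite{HW}. We define the \emph{net constant} $\beta(\cS)$ as the least $\beta$ such that $\varepsilon$-nets of size at most $\beta/\varepsilon$ exist for all $\mu$ and all $\varepsilon>0$. With $x=\mu/\varepsilon$, the requirement reads as follows.
\begin{equation}
\tag{N}
\begin{gathered}
\text{For every $x:X\to[0,\infty)$ there is $N\subseteq\operatorname{supp}(x)$ with $|N|\le\beta\cdot x(X)$}\\
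\text{that meets every range $R$ with $x(R)\ge1$.}
\end{gathered}
\end{equation}
Since nets must lie in the support, deleting points or ranges cannot increase the net constant. Applying (N) to an optimal solution of (P) shows that $\cS$ and all its subsystems have integrality gap at most $\beta(\cS)$ for unit costs.

This connection goes back to Br\"onnimann and Goodrich~\cite{BG}, and its linear programming form appears in Even, Rawitz and Shahar~\cite{ERS}. It gives constant-factor approximations for many unweighted geometric problems, since systems defined by disks, pseudo-disks or half-spaces in $\mathbb{R}^3$ have bounded net constant~\cite{MSW,PR}. See~\cite{CV} for further applications and~\cite{MV} for a survey.

A small net may consist of the most expensive points, so this argument says nothing about general costs. Varadarajan~\cite{V} overcame the difficulty for objects of low union complexity. He constructed \emph{quasi-uniform} nets, which are random nets that contain each individual point with small probability. Chan, Grant, K\"onemann and Sharpe refined his method and expressed it in terms of the \emph{shallow cell complexity} $\varphi$ of a system.

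\begin{theorem}[Chan, Grant, K\"onemann, Sharpe~\cite{CGKS}]\label{thm:cgks}
Let $c>0$ and let $\varphi\ge1$ be non-decreasing. Suppose that $\cS$ has $n$ points, and that on any $m$ of them the ranges have at most $m\varphi(m)k^c$ distinct traces of size $k$, for all $m,k\ge1$. Then $\gap(\cS)=O_c(1+\log\varphi(n))$.
\end{theorem}

Bounded shallow cell complexity is a stronger assumption than a bounded net constant. For example, unions of two intervals on a line have linear-size nets but quadratically many traces of size two. Thus these results leave open whether the connection between nets and hitting sets extends to costs in its original generality. We do not know of a formal conjecture in either direction, and we state the question as follows.

\begin{problem}\label{prob:gap}
Is $\gap(\cS)$ bounded by a function of $\beta(\cS)$? If not, how large can it be for a system on $n$ points with bounded net constant?
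\end{problem}

There is an easy upper bound. Suppose that $\cS$ shatters a set of $d$ points, and apply (N) with $x=2/d$ on these points and $x=0$ elsewhere. The net must contain more than half of them, so $d<4\beta(\cS)$. By the Sauer--Shelah lemma there are at most $(n+1)^{4\beta(\cS)}$ ranges, and Chv\'atal's analysis of the greedy algorithm~\cite{Ch} yields
\begin{equation}\label{eq:upper}
\gap(\cS)\le 1+4\beta(\cS)\log(n+1).
\end{equation}
This argument uses the nets only to bound the VC-dimension. Our first main result answers Problem~\ref{prob:gap} by showing that~\eqref{eq:upper} is nevertheless nearly sharp.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C$ such that, for all sufficiently large $n$, some set system $\cS$ on $n$ points satisfies
$$\beta(\cS)\le C\qquad\text{and}\qquad\gap(\cS)\ge(\log n)^{1-\delta}.$$
Moreover, the maximum of $\gap(\cS)/\beta(\cS)$ over all systems on $n$ points is $(\log n)^{1-o(1)}$.
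\end{theorem}

In particular, linear-size nets do not imply linear-size quasi-uniform nets. Theorem~\ref{thm:main} concerns only the relaxation (P), and one might hope that a different algorithm makes better use of small nets.

\begin{problem}\label{prob:alg}
Can $\tau_w(\cS)$ be approximated within a constant factor in polynomial time on systems with bounded net constant?
\end{problem}

Our second main result gives a negative answer under a standard complexity assumption.

\begin{theorem}\label{thm:main2}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, there is no constant $\alpha$ for which a polynomial-time algorithm approximates $\tau_w(\cS)$ within a factor $\alpha$ on all instances with $\beta(\cS)\le121$.
\end{theorem}

The constant $121$ has not been optimized. In Theorem~\ref{thm:main} we obtain $C=2^{O(1/\delta)}$, and we do not know whether a gap of $\Omega(\log n)$ is possible with bounded net constant. Our examples are abstract set systems, and we make no claim that they can be realized geometrically.

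The points of our systems lie in blocks of very different sizes, and costs are inversely proportional to these sizes. To analyse an unweighted subproblem, we divide the blocks into those much smaller than the subproblem, those of comparable size, and those much larger. Random constructions with such unbalanced parts originate with Pyber, R\"odl and Szemer\'edi~\cite{PRS}. They were used in~\cite{DOW,JSS,St} to obtain graphs of large fractional chromatic number in which unweighted subproblems are easy, and both the weighting and the division of the parts appear there. In particular, Steiner~\cite{St} proved that the fractional chromatic number can exceed the Hall ratio by a factor $(\log n)^{1-o(1)}$, using graphs of Hall ratio $O((\log\log n)^2)$.

To keep the net constant bounded with $(\log n)^{1-\delta}$ different costs, we do not connect the blocks independently. Instead we link them through a sequence of random graph lifts, so that all large blocks can be projected at once to a single sparse graph. The ranges lying over one vertex of that graph behave like paths in a rooted tree, for which rounding is lossless. This gives a product operation on set systems, which we iterate a bounded number of times.

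\medskip

\paragraph*{\textbf{Notation and Terminology.}} We write $\log$ for the natural logarithm and $[m]:=\{1,\ldots,m\}$. For a real function $x$ and a finite set $A$, we put $x(A):=\sum_{v\in A}x(v)$. For a word $\lambda=\lambda_1\cdots\lambda_m$, the prefixes of lengths $j$ and $j-1$ are $\lambda_{\le j}$ and $\lambda_{<j}$, and $\lambda a$ is the word obtained by appending the letter $a$. Random elements of finite sets are uniform. A family of sets is \emph{laminar} if any two members are disjoint or nested. Graphs are finite and simple, with $v(G)$ vertices and $e(G)$ edges. We call $G$ \emph{$\kappa$-dense} if $v(G)>0$ and $e(G)\ge\kappa v(G)$.

\medskip

\paragraph*{\textbf{Organization.}} Section~\ref{sec:lifts} shows that small subgraphs of iterated random lifts are sparse. Section~\ref{sec:product} defines the product (Construction~\ref{con:product}) and proves its two main properties. Theorems~\ref{thm:main} and~\ref{thm:main2} are deduced in Sections~\ref{sec:main1} and~\ref{sec:main2}.

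\section{Iterated random lifts}\label{sec:lifts}

A \emph{$q$-lift} of a graph $G$ replaces each vertex by a set of $q$ vertices, its \emph{fibre}, and each edge by a perfect matching between the corresponding fibres. In a \emph{random $q$-lift}, these matchings are uniform and independent. This model is due to Amit and Linial~\cite{AL}, and Bilu and Linial~\cite{BL} used iterated lifts to construct expanders. We begin with a simple way of passing from a dense subgraph of a lift to a dense subgraph of the base.

\begin{lemma}\label{lem:project}
Let $Z$ be a $\kappa$-dense subgraph of a lift of $G$, and suppose that $Z$ has at least $m$ vertices in every fibre it meets. Then $G$ has a $\kappa$-dense subgraph with at most $v(Z)/m$ vertices.
\end{lemma}
\begin{proof}
Let $m_u$ be the number of vertices of $Z$ in the fibre of $u\in V(G)$, and let $S_i:=\{u:m_u\ge i\}$ for $i\ge1$. Then
$$v(Z)=\sum_{i\ge1}|S_i|\qquad\text{and}\qquad e(Z)\le\sum_{uu'\in E(G)}\min\{m_u,m_{u'}\}=\sum_{i\ge1}e(G[S_i]).$$
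Hence some $G[S_i]$ is $\kappa$-dense, and $|S_i|\le|S_1|\le v(Z)/m$.
\end{proof}

The important feature of the next lemma is that the factor $D^{-4M^2}$ does not depend on $q$.

\begin{lemma}\label{lem:tower}
Let $M\ge2$, $D\ge\max\{64,M\}$ and $q\ge D^{5M^2}$ be integers. Let $G_0$ be a graph with at most $2D$ vertices and maximum degree at most $D$. For $j=1,\ldots,M-1$ in turn, let $G_j$ be a random $q$-lift of a subgraph of $G_{j-1}$. Then with probability at least $0.95$, for every $j\in[M-1]$, each $9$-dense subgraph of $G_j$ has at least $q^jD^{-4M^2}$ vertices.
\end{lemma}
\begin{proof}
The fibres of $G_j$ will always be those over the vertices of $G_{j-1}$. Call a subgraph of $G_j$ \emph{light} if it has at most $q/D^2$ vertices in each fibre. The randomness enters only through the following claim.

\begin{claim}\label{cl:light}
With probability at least $0.95$, none of $G_1,\ldots,G_{M-1}$ has a light $3$-dense subgraph.
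\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:light}]
It suffices to exclude connected subgraphs. Fix $j$ and condition on $G_{j-1}$. At each vertex of $G_{j-1}$, label the incident edges with distinct elements of $[D]$, and let $G_j$ inherit these labels.

A connected $3$-dense graph on $r$ vertices has $r\ge7$, and it contains a spanning tree together with $2r$ further edges. We describe such a configuration by a \emph{plan}. This consists of a root in $V(G_j)$, a rooted plane tree on $r$ vertices with edges labelled from $[D]$, and a set of $2r$ pairs, each formed by a vertex of the tree and a label. As $v(G_j)\le2Dq^j\le q^{j+1}$, the number of plans is at most
$$q^{j+1}(4D)^r\binom{Dr}{2r}\le q^{j+1}(8D^3)^r.$$
A plan \emph{succeeds} if following the labels from the root embeds the tree as a light subgraph of $G_j$, and the $2r$ pairs specify distinct further edges with both ends in this subgraph.

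To test a plan, reveal the edges of the tree and then the further edges one at a time, stopping if the plan fails. Put $m:=\min\{r,q/D^2\}$. If the test is still running after the tree has been revealed, the tree has at most $m$ vertices in each fibre, and at most $m$ edges of each matching are known. The other end of an unrevealed edge is therefore uniform among at least $q-m$ vertices, of which at most $m$ belong to the tree. So the plan succeeds with probability at most $(2m/q)^{2r}$.

Consequently, the probability that $G_j$ has a connected light $3$-dense subgraph on $r$ vertices is at most
$$q^{j+1}\left(\frac{32D^3m^2}{q^2}\right)^r\le
\begin{cases}
q^{j+1}q^{-r/2}&\text{if }r\le\sqrt q,\\
q^{j+1}2^{-r}&\text{for all }r.
\end{cases}$$
We need the first bound only for $j=1$. Indeed, every subgraph on at most $\sqrt q$ vertices is light, and if $G_1$ has no $3$-dense subgraph this small, then neither does any later $G_j$, by Lemma~\ref{lem:project} with $m=1$. Since $q\ge2^{120}$ and $M\le\log_2q$, the total probability of failure is at most
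$$q^2\sum_{r\ge7}q^{-r/2}+Mq^M\sum_{r>\sqrt q}2^{-r}\le2q^{-3/2}+2Mq^M2^{-\sqrt q}<0.05.$$
This proves the claim.
\end{proof}

From now on assume the conclusion of Claim~\ref{cl:light}. Let $Z$ be a $\kappa$-dense subgraph of $G_i$ for some $i\ge1$, where $\kappa':=(1-1/M)\kappa\ge3$. We show that $G_{i-1}$ has a $\kappa'$-dense subgraph on at most $v(Z)D^{4M}/q$ vertices.

Let $m_u$ be the number of vertices of $Z$ in the fibre of $u$. If $m_u>0$, assign to these vertices the \emph{class} $\ell\ge0$ determined by
$$qD^{-2(\ell+1)}<m_u\le qD^{-2\ell}.$$
If the class over $u'$ exceeds the class over $u$ by at least two, then $m_{u'}<m_u/D^2$. Hence the number of edges of $Z$ between classes that differ by at least two is at most
$$\sum_uD\cdot\frac{m_u}{D^2}=\frac{v(Z)}{D}\le\frac{e(Z)}{2M}.$$
By averaging, there is also some $\ell\in[2M]$ such that at most $e(Z)/(2M)$ edges join the classes $\ell-1$ and $\ell$.

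Let $Z_1$ be the subgraph of $Z$ induced by the classes below $\ell$, and let $Z_2$ be induced by the remaining classes. Then $e(Z_1)+e(Z_2)\ge\kappa'v(Z)$. The graph $Z_2$ is light and thus not $3$-dense, so $Z_1$ is $\kappa'$-dense. Moreover, $Z_1$ has more than $qD^{-4M}$ vertices in every fibre it meets. Lemma~\ref{lem:project} now gives the desired subgraph of $G_{i-1}$.

Finally, let $Z$ be a $9$-dense subgraph of $G_j$. Since $9(1-1/M)^{M-1}>9/e>3$, we may apply this step $j$ times. We arrive at a non-empty subgraph of $G_0$ with at most $v(Z)(D^{4M}/q)^j$ vertices. It follows that $v(Z)\ge q^jD^{-4M^2}$.
\end{proof}

\section{A product of set systems}\label{sec:product}

Our induction requires set systems whose ranges are grouped into tree-like families. A \emph{typed system} is a set system on a point set $X$ whose ranges $R(t,\omega)$ are indexed by a \emph{type} $t\in T$ and a \emph{leaf} $\omega\in\Omega$, such that for every fixed $t$ the sets
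$$\Omega_t(v):=\{\omega\in\Omega:v\in R(t,\omega)\}\qquad(v\in X)$$
form a laminar family. Here $X$, $T$ and $\Omega$ are finite and non-empty, and ranges may be empty or repeated. The following is the standard fact that covering problems on laminar families have no integrality gap.

\begin{lemma}\label{lem:laminar}
In a typed system, the ranges of any single type satisfy \textup{(N)} with $\beta=1$.
\end{lemma}
\begin{proof}
Fix a type $t$ and a function $x$. Consider the distinct maximal members of $\{\Omega_t(v):v\in\operatorname{supp}(x)\}$ that contain a leaf $\omega$ with $x(R(t,\omega))\ge1$. For each of them, put one corresponding point $v\in\operatorname{supp}(x)$ into $N$ and select one such leaf. Then $N$ meets every range of type $t$ and weight at least $1$.

By laminarity, no set $\Omega_t(v)$ with $v\in\operatorname{supp}(x)$ meets two different maximal members. So the ranges of the selected leaves are pairwise disjoint on $\operatorname{supp}(x)$, which gives $|N|\le x(X)$.
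\end{proof}

We now define the product. It consists of $M$ blocks of copies of a given system, and each new range combines one old range from every block.

\begin{construction}\label{con:product}
Let $\cS$ be a typed system with data $X,T,\Omega,R$, let $M\ge2$ be an integer and let $0<\eta<1$. Put
$$K:=\lceil64M^2/\eta^2\rceil,\qquad D:=K|T|^M,\qquad q:=|X|\,|\Omega|\,D^{5M^2}.$$
Fix an alphabet $\Lambda$ of size $q$ and a map $\pi:\Lambda\to\Omega$ that takes every value equally often. The random system $\cS'=\cS[M,\eta]$ has points, types and leaves
$$X':=\bigcup_{b=1}^M\{b\}\times\Lambda^{b-1}\times X,\qquad T':=T^M\times[K],\qquad\Omega':=\Lambda^M.$$
The points with first coordinate $b$ form the \emph{block} $b$, and those with first two coordinates $b,\mu$ form the \emph{copy} $(b,\mu)$. For $t\in T'$ we denote its first $M$ coordinates by $t_1,\ldots,t_M$.

For every $t\in T'$, $b\in[M]$ and every word $\lambda$ over $\Lambda$ of length at most $b-2$, choose independently a uniformly random permutation $\sigma_{t,b,\lambda}$ of $\Lambda$. For words $\lambda$ of length $b-1$, let $\sigma_{t,b,\lambda}$ be the identity. Define $\psi_{t,b}$ on words of length at most $b$ by fixing the empty word and setting
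$$\psi_{t,b}(\lambda a):=\psi_{t,b}(\lambda)\,\sigma_{t,b,\lambda}(a).$$
The range of $\cS'$ with type $t\in T'$ and leaf $\lambda\in\Lambda^M$ is
$$R'(t,\lambda):=\bigcup_{b=1}^M\{b\}\times\{\psi_{t,b}(\lambda_{<b})\}\times R\big(t_b,\pi(\lambda_b)\big).$$
\end{construction}

Each $\psi_{t,b}$ permutes the words of any given length and commutes with taking prefixes. For fixed $t$, the leaves whose range contains the point $(b,\mu,v)$ form the set
$$\big\{\lambda\in\Lambda^M:\ \lambda_{<b}=\psi_{t,b}^{-1}(\mu),\ \pi(\lambda_b)\in\Omega_{t_b}(v)\big\}.$$
Two such sets from the same block are disjoint or nested because $\cS$ is typed. A set from a block $b'>b$ determines $\lambda_{\le b}$, so it is contained in or disjoint from any set from block $b$. Hence $\cS'$ is a typed system for every outcome. We also record that
\begin{equation}\label{eq:sizes}
|T'|=D\qquad\text{and}\qquad|X'|\le2|X|q^{M-1}\le q^M=|\Omega'|.
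\end{equation}

The first main property of the product is that it increases the net constant by a factor independent of $M$.

\begin{lemma}\label{lem:nets}
If $\beta(\cS)\le g$ for some $g\ge1$, then $\beta(\cS[M,\eta])\le121g$ with probability at least $0.95$.
\end{lemma}
\begin{proof}
For $0\le j\le M-1$, let $G_j$ be the bipartite graph with sides
$$T'\times\Lambda^j\qquad\text{and}\qquad\{j+1,\ldots,M\}\times\Lambda^j$$
in which $(t,\lambda)$ is adjacent to $(b,\psi_{t,b}(\lambda))$ for every $b>j$. The degrees on the two sides are $M-j$ and $D$, and $D\ge\max\{64,M\}$. For $j\ge1$, the graph $G_j$ is a random $q$-lift of $G_{j-1}-(\{j\}\times\Lambda^{j-1})$, with the matchings given by the permutations $\sigma_{t,b,\lambda}$ for $b>j$ and $\lambda\in\Lambda^{j-1}$. Thus the conclusion of Lemma~\ref{lem:tower} holds with probability at least $0.95$. We assume that it holds and verify (N).

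Let $x:X'\to[0,\infty)$ and $\tau:=x(X')$. We may assume $\tau\ge1$. Let $j\ge2$ be the integer with
$$q^{j-2}\le\tau<q^{j-1}.$$
We build the net from three sets $N_1$, $N_2$ and $N_3$.

Let $N_1$ consist of all points of $\operatorname{supp}(x)$ in the blocks $b\le j-2$. Then
$$|N_1|\le2|X|q^{j-3}\le2q^{j-2}\le2\tau.$$
Next, in each copy apply (N) for $\cS$ to the restriction of $68x$, and let $N_2$ be the union of the resulting sets. Then $|N_2|\le68g\tau$, and $N_2$ meets every range of $\cS'$ that has weight at least $1/68$ in some block.

Call a range \emph{remaining} if it has weight at least $1$ and avoids $N_1\cup N_2$. Such a range has weight $0$ in the blocks $b\le j-2$, and weight less than $1/68$ in every block. In particular, there are no remaining ranges if $j\ge M$, so we assume $j\le M-1$.

The \emph{shadow} of a copy $(b,\mu)$ with $b>j$ is the vertex $(b,\mu_{\le j})$ of $G_j$. We call such a copy \emph{loaded} if its total weight is at least $1/(4M)$. Let $H$ be the subgraph of $G_j$ induced by the shadows of the loaded copies and all their neighbours. There are at most $4M\tau$ loaded copies, so
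$$v(H)\le4M\tau(D+1)<8MDq^{j-1}\le q^jD^{-4M^2}.$$
Therefore $H$ has no $9$-dense subgraph. By repeatedly removing a vertex of degree at most $17$, we obtain an orientation of $H$ in which all out-degrees are at most $17$.

For $u\in T'\times\Lambda^j$, let $X_u$ be the union of the copies whose shadow sends an edge to $u$ in this orientation. Every point lies in at most $17$ of these sets, and hence
\begin{equation}\label{eq:load}
\sum_ux(X_u)\le17\tau.
\end{equation}

Consider a remaining range $R'(t,\lambda)$ and put $u:=(t,\lambda_{\le j})$. In each block $b>j$ this range uses the copy $(b,\psi_{t,b}(\lambda_{<b}))$, whose shadow $(b,\psi_{t,b}(\lambda_{\le j}))$ is adjacent to $u$ in $G_j$. If the copy is loaded, this edge belongs to $H$. So all the weight of the range outside $X_u$ lies in the blocks $j-1$ and $j$, in at most $M$ unloaded copies, or in at most $17$ copies whose shadows receive an edge from $u$. It follows that
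$$x\big(R'(t,\lambda)\cap X_u\big)\ge1-\frac2{68}-\frac14-\frac{17}{68}>\frac13.$$

For each $u\in T'\times\Lambda^j$, apply Lemma~\ref{lem:laminar} in $\cS'$ to the type given by the first coordinate of $u$, and to the function that equals $3x$ on $X_u$ and $0$ elsewhere. Let $N_3$ be the union of the resulting sets. It meets all remaining ranges, and $|N_3|\le51\tau$ by~\eqref{eq:load}.

The set $N_1\cup N_2\cup N_3$ lies in $\operatorname{supp}(x)$, meets every range of weight at least $1$, and has size at most $(53+68g)\tau\le121g\tau$.
\end{proof}

The second main property is that the $M$ parts of a random range are nearly independent.

\begin{lemma}\label{lem:mixing}
With probability at least $0.95$, the system $\cS[M,\eta]$ has the following property. For $b\in[M]$, let $A_b$ be any subset of $\Lambda^{b-1}\times T\times\Omega$, and let $\alpha_b$ be its density. Then for random $t\in T'$ and $\lambda\in\Lambda^M$,
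$$\mathbb{P}\Big[\big(\psi_{t,b}(\lambda_{<b}),t_b,\pi(\lambda_b)\big)\in A_b\text{ for all }b\in[M]\Big]\ge\prod_{b=1}^M\alpha_b-M\eta.$$
\end{lemma}
\begin{proof}
We will average out the letters of $\lambda$ one at a time, starting with the last. For $j\in[M]$ and $f:T\times\Lambda^j\to[0,1]$, let $\bar f:T\times\Lambda^{j-1}\to[0,1]$ be the average of $f$ over the last letter. For a tuple $\mathbf f=(f_j,\ldots,f_M)$ of such functions, define
$$\Delta_j(\mathbf f):=\mathop{\mathbb{E}}_{t\in T',\,\lambda\in\Lambda^{j-1}}\left|\mathop{\mathbb{E}}_{a\in\Lambda}\prod_{b=j}^Mf_b\big(t_b,\psi_{t,b}(\lambda a)\big)-\prod_{b=j}^M\bar f_b\big(t_b,\psi_{t,b}(\lambda)\big)\right|.$$

\begin{claim}\label{cl:step}
With probability at least $0.95$, we have $\Delta_j(\mathbf f)\le\eta$ for all $j$ and $\mathbf f$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:step}]
We always have $\Delta_M=0$. Fix $j<M$ and condition on the permutations indexed by words of length less than $j-1$. Since $\Delta_j$ is convex in each $f_b$ separately, it suffices to consider $\{0,1\}$-valued functions. There are at most $2^{M|T|q^j}$ such tuples, and we fix one of them.

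For fixed $t$ and $\lambda$, the expression inside the absolute value is the deviation of an average of $q$ indicator variables from its mean. These indicators are pairwise non-positively correlated. Indeed, the factor for $b=j$ is deterministic, the other factors come from independent permutations, and a random permutation sends two given letters into a given $r$-set with probability $\frac{r(r-1)}{q(q-1)}\le(r/q)^2$. So the average has variance at most $1/q$. As $q\ge K$, we get
$$\mathbb{E}[\Delta_j(\mathbf f)]\le q^{-1/2}\le\eta/2.$$

The variable $\Delta_j(\mathbf f)$ depends on at most $MDq^{j-1}$ independent permutations, and interchanging two values of one permutation changes it by at most $2/(Dq^j)$. Revealing the values one at a time gives a martingale with at most $MDq^j$ steps, each of absolute value at most $2/(Dq^j)$. By Azuma's inequality (see~\cite{AS}) and since $D\ge K|T|$,
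$$\mathbb{P}[\Delta_j(\mathbf f)>\eta]\le\exp\left(-\frac{\eta^2Dq^j}{32M}\right)\le\exp\left(-2M|T|q^j\right).$$
Summing over all tuples and all $j$, the probability of failure is at most $Me^{-q}<0.05$.
\end{proof}

Assume the conclusion of Claim~\ref{cl:step}, and let $A_1,\ldots,A_M$ be given. Define $f_b^{(b)}:T\times\Lambda^b\to\{0,1\}$ by letting $f_b^{(b)}(s,\mu a)=1$ exactly when $(\mu,s,\pi(a))\in A_b$. For $0\le j<b$, let $f_b^{(j)}$ be its average over the last $b-j$ letters. For $0\le j\le M$, put
$$P_j:=\mathop{\mathbb{E}}_{t\in T',\,\lambda\in\Lambda^j}\left[\prod_{b\le j}f_b^{(b)}\big(t_b,\psi_{t,b}(\lambda_{\le b})\big)\prod_{b>j}f_b^{(j)}\big(t_b,\psi_{t,b}(\lambda)\big)\right].$$
Then $P_M$ is the probability in the lemma, because $\psi_{t,b}$ does not change the $b$-th letter. Also $P_0=\prod_b\alpha_b$, because $t_1,\ldots,t_M$ are independent. In $P_j$, the factors with $b<j$ lie in $[0,1]$ and do not depend on $\lambda_j$. Hence
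$$|P_j-P_{j-1}|\le\Delta_j\big(f_j^{(j)},\ldots,f_M^{(j)}\big)\le\eta,$$
and summing over $j\in[M]$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main1}

We apply Construction~\ref{con:product} repeatedly, starting from a single point. Each application multiplies the gap by $\Omega(M)$. Apart from an overhead of $M^3$ that is paid only once, it multiplies the logarithm of the number of points by $O(M)$.

\begin{lemma}\label{lem:iterate}
For every integer $h\ge1$ and every even $M\ge2$, there is a set system $\cS=(X,\cR)$ with
$$\log_2|X|\le125\cdot2^hM^{h+3},\qquad\beta(\cS)\le121^h,\qquad\gap(\cS)\ge\frac12\left(\frac M8\right)^h.$$
\end{lemma}
\begin{proof}
Define
$$k_i:=\left(\frac M2\right)^i,\qquad\gamma_i:=\frac12\left(\frac M4\right)^i,\qquad p_0:=\frac12,\qquad p_i:=\frac12\left(\frac{p_{i-1}}2\right)^M.$$
Let $\cS_0$ be the typed system with one point, one leaf and two types, whose ranges are the empty set and the point. Give the point cost $w_0=1$. Note that $\beta(\cS_0)=1$.

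For $i=1,\ldots,h$, let $\cS_i$ be an outcome of $\cS_{i-1}[M,p_i/M]$ that satisfies the conclusions of Lemmas~\ref{lem:nets} and~\ref{lem:mixing}, so that $\beta(\cS_i)\le121^i$. Write $K_i,D_i,q_i$ for the parameters of this step, and define costs on $\cS_i$ by
$$w_i(b,\mu,v):=w_{i-1}(v)/q_i^{\,b-1}.$$
The $w_i$-cost of a subset of a block is the average of its $w_{i-1}$-costs in the copies of that block. In particular, the points of $\cS_i$ have total cost $M^i$.

\begin{claim}\label{cl:hard}
Let $0\le i\le h$, and let $R$ be the range of $\cS_i$ with a random type and a random leaf. Then $\mathbb{P}[R=\emptyset]\ge p_i$, and every set $N$ of points with $w_i(N)\le\gamma_i$ satisfies
$$\mathbb{P}\big[\,|R|\ge k_i\text{ and }R\cap N=\emptyset\,\big]\ge p_i.$$
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:hard}]
For $i=0$ the set $N$ must be empty, and both statements hold. Let $i\ge1$. The pairs $(t_b,\pi(\lambda_b))$ for $b\in[M]$ are independent and uniform, so $\mathbb{P}[R=\emptyset]\ge p_{i-1}^M\ge p_i$.

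Now let $w_i(N)\le\gamma_i=M\gamma_{i-1}/4$. There is a set $J$ of $M/2$ blocks in each of which $N$ has cost at most $\gamma_{i-1}/2$. Write $N_{b,\mu}:=\{v:(b,\mu,v)\in N\}$. For $b\in J$, Markov's inequality shows that at least half of the copies $(b,\mu)$ satisfy $w_{i-1}(N_{b,\mu})\le\gamma_{i-1}$.

For $b\in J$, let $A_b$ consist of the triples $(\mu,s,\omega)$ for which the range of $\cS_{i-1}$ with type $s$ and leaf $\omega$ has at least $k_{i-1}$ points and avoids $N_{b,\mu}$. For $b\notin J$, let $A_b$ consist of the triples for which this range is empty. By induction, every $A_b$ has density at least $p_{i-1}/2$. The event in Lemma~\ref{lem:mixing} therefore has probability at least
$$\left(\frac{p_{i-1}}2\right)^M-M\cdot\frac{p_i}M=p_i.$$
When it occurs, $R$ avoids $N$ and has at least $|J|k_{i-1}=k_i$ points.
\end{proof}

Let $\cS$ consist of the points of $\cS_h$ and its ranges of size at least $k_h$. Then $\beta(\cS)\le121^h$. The constant function $1/k_h$ is feasible for (P), so $\tau_{w_h}^*(\cS)\le M^h/k_h=2^h$. On the other hand, $\tau_{w_h}(\cS)>\gamma_h$ by Claim~\ref{cl:hard}. This gives the stated bound on the gap.

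It remains to count the points. Since $M\ge2$, the recursion for $p_i$ gives
$$\log_2(1/p_i)+3\le M\big(\log_2(1/p_{i-1})+3\big),$$
so $\log_2(1/p_i)\le4M^i-3$. As $1/p_i$ is an integer, we have $K_i=64M^4/p_i^2$ and hence $\log_2K_i\le12M^i$. With $D_0:=2$ we have $D_i=K_iD_{i-1}^M$, which yields
$$\log_2D_i\le(12i+1)M^i.$$

Let $n_i$ be the number of leaves of $\cS_i$, so that $n_0=1$. By~\eqref{eq:sizes}, $\cS_i$ has at most $n_i$ points, and $n_i=q_i^M$ with $q_i\le n_{i-1}^2D_i^{5M^2}$. Thus
$$\log_2n_i\le2M\log_2n_{i-1}+5(12i+1)M^{i+3}.$$
Solving this recursion, we obtain
$$\log_2n_h\le5\cdot2^hM^{h+3}\sum_{i\ge1}\frac{12i+1}{2^i}=125\cdot2^hM^{h+3},$$
as required.
\end{proof}

Theorem~\ref{thm:main} now follows by choosing the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n$ and $h$, put
$$y:=\left(\frac{\log_2n}{125\cdot2^h}\right)^{1/(h+3)}.$$
If $y\ge2$, choose an even integer $M$ with $y/2\le M\le y$. Lemma~\ref{lem:iterate} gives a system with at most $n$ points. Adding points that lie in no range changes neither the net constant nor the gap. We obtain a system $\cS$ on exactly $n$ points with
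\begin{equation}\label{eq:final}
\beta(\cS)\le121^h\qquad\text{and}\qquad\gap(\cS)\ge\frac12\left(\frac y{16}\right)^h\ge\frac{(\log n)^{1-3/(h+3)}}{250\cdot32^h}.
\end{equation}

For the first statement, take $h:=\lceil3/\delta\rceil$ and $C:=121^h$. Then $3/(h+3)<\delta$. For large $n$ we have $y\ge2$, and the last expression in~\eqref{eq:final} is at least $(\log n)^{1-\delta}$.

For the second statement, take $h:=\lfloor\sqrt{\log\log n}\rfloor$. Then $y\to\infty$, and~\eqref{eq:final} gives
$$\frac{\gap(\cS)}{\beta(\cS)}\ge\log n\cdot e^{-O(\sqrt{\log\log n})}=(\log n)^{1-o(1)}.$$
Conversely, every system with a non-empty range has net constant at least $1$, so by~\eqref{eq:upper} this ratio is always $O(\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

For the hardness result, a single application of Construction~\ref{con:product} suffices. We reduce from vertex cover in uniform hypergraphs. Write $\tau(F)$ for the least number of vertices that meet all edges of a hypergraph $F$.

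\begin{lemma}\label{lem:reduction}
Fix $k\ge2$. There is a randomized polynomial-time algorithm that, given a $k$-uniform hypergraph $F$, outputs a set system $\cS$ with costs $w$ such that, with probability at least $0.9$,
$$\beta(\cS)\le121\qquad\text{and}\qquad\frac k2\,\tau(F)\le\tau_w(\cS)\le2k\,\tau(F).$$
\end{lemma}
\begin{proof}
Let $F$ have vertex set $[m]$. Let $\cS_0$ be the typed system with point set $[m]$, type set $\{0,\ldots,m\}$ and one leaf $\omega$, where $R(0,\omega)=\emptyset$ and $R(v,\omega)=\{v\}$ for $v\in[m]$. Clearly $\beta(\cS_0)=1$. Put
$$M:=2k,\qquad\eta:=\frac{(2m+2)^{-M}}{2M},$$
and sample $\cS_0[M,\eta]$. Since $k$ is fixed, its size is polynomial in $m$. With probability at least $0.9$ it satisfies the conclusions of Lemmas~\ref{lem:nets} and~\ref{lem:mixing}, which we now assume.

Obtain $\cS$ by keeping the ranges $R'(t,\lambda)$ for which exactly $k$ of $t_1,\ldots,t_M$ are non-zero and these $k$ entries form an edge of $F$. Then $\beta(\cS)\le121$. Give the point $(b,\mu,v)$ the cost $q^{1-b}$, so that for fixed $b$ and $v$ these points have total cost $1$.

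If $U$ is a vertex cover of $F$, then the points $(b,\mu,v)$ with $v\in U$ meet all ranges of $\cS$, at a cost of $M|U|$. This proves the upper bound.

Conversely, let $N$ meet all ranges of $\cS$. Call a pair $(b,v)$ \emph{blocked} if $N$ contains more than half of the points $(b,\mu,v)$. There are at most $2w(N)$ blocked pairs. Let $U$ be the set of vertices that occur in at least $k$ blocked pairs, so that $|U|\le2w(N)/k$. It suffices to show that $U$ is a vertex cover.

Suppose that an edge $\{v_1,\ldots,v_k\}$ avoids $U$. Each $v_i$ occurs in more than $k$ unblocked pairs, so we can choose distinct $b_1,\ldots,b_k$ such that no $(b_i,v_i)$ is blocked. Put
$$A_{b_i}:=\{(\mu,v_i,\omega):(b_i,\mu,v_i)\notin N\},$$
and for every other $b$ let $A_b$ consist of all triples $(\mu,0,\omega)$. Each of these sets has density at least $1/(2m+2)$. The event in Lemma~\ref{lem:mixing} thus has probability at least $(2m+2)^{-M}-M\eta>0$. Any pair $(t,\lambda)$ in this event gives a range of $\cS$ that avoids $N$, a contradiction.
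\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Dinur, Guruswami, Khot and Regev~\cite{DGKR} proved that for every $k\ge3$ and $\varepsilon>0$, it is $\mathsf{NP}$-hard to approximate $\tau(F)$ within a factor $k-1-\varepsilon$ on $k$-uniform hypergraphs.

Suppose that a polynomial-time algorithm returns a number between $\tau_w(\cS)$ and $\alpha\tau_w(\cS)$ whenever $\beta(\cS)\le121$. Fix an integer $k>4\alpha+2$. Given a $k$-uniform hypergraph $F$, run the algorithm on the output of Lemma~\ref{lem:reduction} and multiply the answer by $2/k$. With probability at least $0.9$, the result lies between $\tau(F)$ and $4\alpha\tau(F)\le(k-2)\tau(F)$. This solves an $\mathsf{NP}$-hard problem in randomized polynomial time with bounded error, so $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{proof}

\end{document}
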